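# No-$k$-equal configuration spaces are not formal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^k_d(n)$ be the space of $n$-tuples of points of $\mathbb R^d$, $d\ge2$, no $k$ of which coincide. It is formal for $k=2$, and triple Massey products are known to obstruct formality for $k=3$. We prove that for every $k\ge3$ it is not formal when $n\ge k^2+k-1$, while it is formal when $n\le k^2-k$. The obstruction is a Massey product of order $k$. We detect it by pairing with operadic monomials built from a single primitive $k$-ary operation.

**Contents.** 1. Introduction. 2. Recollections and Definitions. 3. A Hopf model for no-$k$-equal spaces. 4. Massey products of order $k$. A. Computations with graphs.

## 1. Introduction

A space is formal if its cohomology ring is a model of its rational homotopy type. Configuration spaces of $\mathbb R^d$ are the standard examples [Ar, Ko, LV]. Allowing collisions of fewer than $k$ points gives the *no-$k$-equal spaces* $M^k_d(n)$. Their homology was computed by Björner and Welker [BW], and their cohomology rings are described in [Yu, DT].

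Whether they are formal is not decided by general results on subspace arrangements. Complex arrangements with geometric intersection lattice have formal complements [FY], but the $k$-equal lattice is in general not geometric, and non-formal complements exist [DS]. Miller [Mi] found nontrivial triple Massey products in $M^3_2(n)$ for $n>6$. González and León-Medina [GL] treated $k=3$ in all dimensions $d\geq 2$. For $k\ge4$ the triple products vanish, and the expectation that higher products obstruct formality for large $n$ goes back to [Mi]. To our knowledge no non-formal example was known for any $k\ge4$. We settle the question for all $k$.

**Theorem 1.1.** *Let $d\ge2$ and $k\ge3$.*

1. *If $n\le k^2-k$, then $M^k_d(n)$ is formal over $\mathbb Q$.*
2. *If $n\ge k^2+k-1$, then $M^k_d(n)$ is not formal over $\mathbb Q$.*

Part 2 is the main result. Part 1 is a degree count which shows that the bound is asymptotically sharp. Both are proved in a finite-dimensional model that is short enough to display here:

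$$
A^k(n)=\mathbb C\left[\begin{array}{c}\omega_{ij},\ \eta_{ij}=\partial\omega_{ij}\\ \deg\omega_{ij}=d-1\end{array}\ \middle|\ \begin{array}{c}\text{Arnold relations for the }\omega_{ij},\\ \eta_{ij}(\omega_{il}-\omega_{jl}),\quad \eta_{ij}(\eta_{il}-\eta_{jl}),\\ \eta_{i_1i_2}\eta_{i_1i_3}\cdots\eta_{i_1i_k}\end{array}\right].
$$

The method has a parallel in Khoroshkin's study [Kh] of Hopf operads generated by one primitive operation of higher arity. There the cocompositions are algebra maps, so a product of generators can be detected by pairing it with an operadic monomial. The homology of the no-$k$-equal spaces is only a bimodule over the homology of the little discs operad [DT], but it also contains a primitive $k$-ary operation. Inserting this operation at a point turns the point into an obstacle that other points must avoid. We arrange such obstacles along a deep binary tree and use the resulting pairing to detect a Massey product. This takes exponentially many points. An averaging argument then lowers the number to $k^2+k-1$.

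Two things are left open. We do not locate the first non-formal $n$ inside the interval $[k^2-k+1,\ k^2+k-1]$, and the method does not apply to $d=1$.

## 2. Recollections and Definitions

The space $M^k_d(n)$ is the complement of subspaces of codimension $(k-1)d\ge4$, so it is simply connected. Its formality over $\mathbb Q$ is therefore equivalent to formality over $\mathbb C$ [Su, HS], and we work over $\mathbb C$. Differentials are denoted by $\partial$. Linear maps and tensor products follow the Koszul sign rule.

### 2.1. Arnold algebras

For a finite set $V$, let $\mathsf{Arn}(V)$ be the cohomology of the space of injections $V\to\mathbb R^d$. By [Ar, Co] it is generated by classes $\omega_{ab}$ of degree $d-1$, subject to

$$\omega_{aa}=0,\qquad \omega_{ba}=(-1)^d\omega_{ab},\qquad \omega_{ab}^2=0,\qquad \omega_{ay}\omega_{by}=\omega_{ab}(\omega_{by}-\omega_{ay}).\tag{2.1}$$

We view monomials as graphs on $V$ and use three standard facts.

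- **(A1)** A monomial containing a cycle is zero.
- **(A2)** $\mathsf{Arn}(V\sqcup\{y\})$ is a free $\mathsf{Arn}(V)$-module on $1$ and the $\omega_{ay}$, $a\in V$.
- **(A3)** The Hamiltonian paths starting at a fixed vertex form a basis of the top component.

Every map $V\to V'$ preserves (2.1) and so induces an algebra map. For $S\subset V$, the cocomposition of the Hopf cooperad $\mathsf{Arn}$ is the algebra map $\mathsf{Arn}(V)\to\mathsf{Arn}(V/S)\otimes\mathsf{Arn}(S)$. It sends $\omega_{ab}$ to the second factor if $a,b\in S$, and to the first factor otherwise.

### 2.2. Pairing with a binary tree

Consider a planar trivalent tree with leaves $V\sqcup\{\infty\}$, rooted at $\infty$. Let $a\wedge b$ be the vertex where the paths from $a$ and $b$ to the root meet. Let $T$ be the graded commutative algebra with a generator $t_u$ of degree $d-1$ for each internal vertex $u$, subject to $t_u^2=0$. Iterated cocomposition gives an algebra map

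$$\mathsf{Arn}(V)\to T,\qquad \omega_{ab}\mapsto t_{a\wedge b}\quad\text{for $a$ to the left of $b$.}\tag{2.2}$$

Let $\int:T\to\mathbb C$ take the coefficient of $\prod_ut_u$. Composing it with (2.2) gives the pairing of graphs with the operadic monomial defined by the tree [Si, Kh]. The form $\int xy$ is nondegenerate, so $T$ is injective as a graded module over itself.

### 2.3. The first obstruction to formality

Let $A$ be a connected cdga with augmentation ideal $\bar A$, and put $H=H(\bar A)$. Choose a contraction of $\bar A$ onto $H$, with inclusion $\iota$, projection $\varpi$ and homotopy $K$. Homotopy transfer gives a $C_\infty$-structure $(m_j)_{j\ge2}$ on $H$ equivalent to $\bar A$ [Ka, CG]. The operation $m_j$ is a signed sum over planar binary trees, with $\iota$ at the leaves, products at the vertices, $K$ on the inner edges and $\varpi$ at the root. If $m_j=0$ for all $j\ge3$, then $A$ is formal. We also need a standard partial converse, in which $\delta$ is the Hochschild differential of $(H,m_2)$.

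**Lemma 2.3.** *If $A$ is formal and $m_j=0$ for $2<j<k$, then $m_k=\delta f$ for some $f:H^{\otimes(k-1)}\to H$.*

*Proof.* There is an $A_\infty$-isomorphism $F:(H,m_2,m_k,\dots)\to(H,m_2)$ with $F_1=\mathrm{id}$. Let $j\ge2$ be the least index with $F_j\ne0$. If $j<k-1$, then $\delta F_j=0$. The exponential of the coderivation defined by $-F_j$ is then an $A_\infty$-automorphism of $(H,m_2)$, and composing with it removes $F_j$. So we may assume $F_j=0$ for $1<j<k-1$. The equation in arity $k$ now reads $m_k=\pm\delta F_{k-1}$. ∎

## 3. A Hopf model for no-$k$-equal spaces

### 3.1. Resolving the Arnold algebra

Order the partitions of $V$ so that finer ones are smaller, and put $\operatorname{rk}\pi=|V|-|\pi|$. Let $N_\pi$ be the quotient of $(\mathbb R^d)^V$ by the subspace of configurations that are constant on the blocks of $\pi$. Let $o_\pi=H^{\bullet}(N_\pi,N_\pi\setminus0)$, a line in degree $d\operatorname{rk}\pi$.

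If $\operatorname{rk}(\pi\vee\sigma)=\operatorname{rk}\pi+\operatorname{rk}\sigma$, then $N_{\pi\vee\sigma}\cong N_\pi\oplus N_\sigma$, and the cross product gives a map $o_\pi\otimes o_\sigma\to o_{\pi\vee\sigma}$. Otherwise we declare this map to be zero. Regard a partition as its set of blocks. Together with the maps $\mathsf{Arn}(\pi)\to\mathsf{Arn}(\pi\vee\sigma)$, these products make

$$Z(V)=\bigoplus_\pi o_\pi\otimes\mathsf{Arn}(\pi)$$

a graded commutative algebra. Let $\eta_{ij}$ be the orientation class given by the map $x_i-x_j$, and put $\eta_{ii}=0$.

**Lemma 3.1.** *The algebra $Z(V)$ is presented by the generators $\omega_{ij},\eta_{ij}$, the relations (2.1), and*

$$\eta_{ji}=(-1)^d\eta_{ij},\qquad \eta_{ij}(\omega_{il}-\omega_{jl})=0,\qquad\eta_{ij}(\eta_{il}-\eta_{jl})=0\qquad(l\in V).\tag{3.2}$$

*The rule $\partial\omega_{ij}=\eta_{ij}$, $\partial\eta_{ij}=0$ makes it a cdga with cohomology $\mathbb C$.*

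*Proof.* These elements generate $Z(V)$ and satisfy the relations. The relations let us slide the end of any edge along an $\eta$-edge. So every monomial is either zero or, up to sign, a union of $\eta$-stars centred at chosen points of the blocks of some $\pi$, times an $\omega$-monomial on the centres. The presented algebra thus has dimension at most $\dim Z(V)$, which proves the first claim.

The differential of a relation in (2.1) is a combination of the relations (3.2), and these are stable under $\partial$.

By (A2), the quotient $Z(V\sqcup\{y\})/Z(V)$ is the direct sum of the spaces $o_\pi\mathsf{Arn}(\pi)\,\omega_{By}$ and $o_\pi\mathsf{Arn}(\pi)\,\eta_{By}$, over partitions $\pi$ of $V$ and blocks $B\in\pi$. Filter it by $\operatorname{rk}\pi$. The associated graded differential maps the first space isomorphically onto the second. The last claim follows by induction on $|V|$. ∎

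Let $P$ be a nonempty set of partitions closed under refinement. Let $M(P)\subset(\mathbb R^d)^V$ consist of the configurations whose coincidence partition lies in $P$. Let $A(P)$ be the quotient of $Z(V)$ by the dg ideal formed by the summands with $\pi\notin P$.

Two cases will be used. For partitions with all blocks of size less than $k$ we get $M^k_d(|V|)$ and an algebra $A^k(V)$. For a simple graph $\Gamma$ on $V$, let $P_\Gamma$ consist of the partitions with no edge of $\Gamma$ inside a block. Let $\mathsf{Arn}_\Gamma\subset\mathsf{Arn}(V)$ be the subalgebra generated by the edges of $\Gamma$.

**Theorem 3.3.**

1. *The inclusion $\mathsf{Arn}_\Gamma\to A(P_\Gamma)$ is a quasi-isomorphism.*
2. *For every $P$, the cdga $A(P)$ is quasi-isomorphic to the de Rham algebra of $M(P)$.*

The proof is given in §A.1. For complex arrangements, models of a related kind are due to Yuzvinsky [Yu] and Zakharov [Za].

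### 3.2. Gradings and formality for few points

Give a monomial the bidegree $(r,p)$, where $r$ counts all edges and $p$ counts $\eta$-edges. Its degree is $(d-1)r+p$. The differential preserves $r$ and raises $p$ by one.

The *support* of a monomial is the set of endpoints of its edges. The relations and the differential preserve the support and its partition into connected components. Hence

$$A^k(V)=\bigoplus_{S\subset V}A_S,$$

where the complex $A_S$ depends only on the support $S$. Each $A_S$ is a sum of tensor products of complexes of connected graphs. Nonzero monomials are forests, so a monomial in $A_S$ with $c$ components has $r=|S|-c$. For $V'\subset V$, killing the summands with $S\not\subset V'$ is a retraction of cdgas $A^k(V)\to A^k(V')$.

**Lemma 3.4.** *The cohomology of the complex of connected graphs on $s\ge2$ vertices vanishes if $s<k$. In general it is concentrated in those $p$ that are positive multiples of $k-2$.*

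This is the counterpart in our model of the computations of [BW, DT]. A direct proof is given in §A.2.

For nonempty $S$, fix bihomogeneous contractions of $A_S$ onto $H_S=H(A_S)$ that commute with bijections of sets. They exist by Maschke's theorem. The transferred operations $m_j$ on $H(V)=\bigoplus_{\emptyset\ne S\subset V}H_S$ then commute with injections of sets. The operation $m_j$ preserves $r$ and changes $p$ by $2-j$. Lemma 3.4 therefore gives

$$m_j=0\qquad\text{for }2<j<k.\tag{3.5}$$

*Proof of Theorem 1.1(1).* By Lemma 3.4, $H(V)$ lives in weights $r\ge k-1$. So for $j\ge k$ the values of $m_j$ have $r\ge k(k-1)$. But $A^k(n)$ lives in weights $r\le n-1$. If $n\le k(k-1)$, all higher operations vanish. ∎

### 3.3. Inserting the primitive operation

From now on $N=k-1\ge2$. For an ordered set $S=(s_0,\dots,s_N)$ put

$$a_S=\omega_{s_0s_1}\eta_{s_0s_2}\cdots\eta_{s_0s_N}.$$

In $Z(S)$, the element $\partial a_S$ spans the kernel of $Z(S)\to A^k(S)$. By Lemma 3.1 the cohomology of $A^k(S)$ has basis $1,a_S$. The class $a_S$ is dual to the primitive $k$-ary operation. Since $s_0$ already lies in a block of size $k-1$, in any $A^k(V)$ we have

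$$a_S\,\eta_{s_0y}=0\qquad\text{for all }y.\tag{3.6}$$

In this sense $s_0$ has become an obstacle.

Let $L=(0,1,\dots,N)$ and let $I$ be a finite set. Take disjoint ordered $k$-element sets $S_{j,h}$ for $1\le j\le N$ and $h\in I$, and put

$$V=L\sqcup\bigsqcup_{j,h}S_{j,h},\qquad b=a_L,\qquad a_{j,h}=a_{S_{j,h}}.$$

Write $q_{j,h}$ for the first element of $S_{j,h}$. Let $G$ be the tensor product of the cohomology algebras of the $A^k(S_{j,h})$. It is generated by the $a_{j,h}$, subject to $a_{j,h}^2=0$. Let $\Gamma$ be the graph on $L\sqcup I$ consisting of all edges that meet $I$.

**Proposition 3.7.** *There is an algebra map $\rho$ from the cohomology of $A^k(V)$ to $\mathsf{Arn}_\Gamma\otimes G$, induced by cocomposition, with*

$$\rho[b]=0,\qquad \rho[a_{j,h}\,\omega_{q_{j,h}\,y}]=a_{j,h}\,\omega_{hy}\quad(y\in L).$$

*Proof.* Let $P\subset P_\Gamma$ consist of the partitions with all blocks of size less than $k$. Put $\bar x=x$ for $x\in L$, and $\bar x=h$ for $x\in S_{j,h}$. We define

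$$A^k(V)\to A(P)\otimes\bigotimes_{j,h}A^k(S_{j,h})$$

as follows. For $g\in\{\omega,\eta\}$, send $g_{xy}$ to $g_{xy}\in A^k(S_{j,h})$ if $x,y\in S_{j,h}$, and to $g_{\bar x\bar y}\in A(P)$ otherwise.

The relations (2.1) are preserved by §2.1. The image of $\eta_{xy}$ is zero unless $x,y$ both lie in $L$ or both lie in one $S_{j,h}$. In the first case, (3.2) maps to a relation of $A(P)$. In the second case, it maps to a relation of $A^k(S_{j,h})$ if $l\in S_{j,h}$, and otherwise $g_{xl}$ and $g_{yl}$ have the same image. An $\eta$-tree on $k$ vertices maps to zero. So we have a map of cdgas.

Now compose with the quotient $A(P)\to\mathsf{Arn}(L\sqcup I)$ that kills all $\eta$'s, and pass to cohomology. This quotient sends a cocycle to its component with $p=0$, which is again a cocycle. Since $k\ge3$, the complexes $A(P)$ and $A(P_\Gamma)$ agree for $p\le1$. By Theorem 3.3(1), that component lies in $\mathsf{Arn}_\Gamma$. Finally, $b$ contains an $\eta$-edge and so maps to zero. ∎

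## 4. Massey products of order $k$

We keep the notation of §3.3 and write $A=A^k(V)$ and $H=H(V)$.

### 4.1. Computing the product

Let $U$ be the graded commutative algebra generated by parameters $u_{j,h}$, subject to $u_{j,h}u_{j,h'}=0$ for all $j,h,h'$. Let $U_i$ be the span of the monomials of length $i$, so that $U_{N+1}=0$. In $\bar A\otimes U$ put

$$X_j=\sum_{h\in I}u_{j,h}\,a_{j,h}\,(\omega_{q_{j,h}\,j}-\omega_{q_{j,h}\,0}),\qquad X=\sum_{j=1}^NX_j,\qquad v_j=X_j\,\omega_{0j},\qquad v=v_1\cdots v_N.$$

The degree of the parameters is chosen so that $\deg X_j=1$. Then $X_j^2=X^2=0$. By (3.6) we have $\partial X_j=0$, and by (3.2) we have $X_j\eta_{0j}=0$. In particular the $v_j$ are cocycles.

**Proposition 4.1.** *We have $[X][b]=0$ and*

$$m_k([X],\dots,[X],[b])\equiv\pm[v]\pmod{[X]\cdot(H\otimes U_{N-1})}.$$

*Proof.* The operator $\partial+X_j$ kills $\eta_{0j}$ and $v_j$, and sends $\omega_{0j}$ to $\eta_{0j}+v_j$. On a product of $N$ factors, $\partial+X$ acts by the Leibniz rule, with $\partial+X_j$ acting on the $j$-th factor. Put

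$$\beta=\sum_{j=1}^N(-1)^{d(j-1)}(-v_1)\cdots(-v_{j-1})\,\omega_{0j}\,\eta_{0,j+1}\cdots\eta_{0N}.$$

Its $U_0$-component is $b$. Its differential telescopes:

$$(\partial+X)\beta=\eta_{01}\cdots\eta_{0N}-(-1)^Nv=\pm v.$$

Since $N\ge2$, the $U_1$-component of this identity gives $[X][b]=0$.

Write $\tilde X=\iota[X]=X+\partial Y$, with $Y\in\bar A\otimes U_1$ of degree $0$. Then $(\partial+\tilde X)(e^{-Y}\beta)=\pm e^{-Y}v=\pm v$. The homological perturbation lemma gives a $U$-linear chain map

$$\tilde\varpi:(\bar A\otimes U,\partial+\tilde X)\to(H\otimes U,D),\qquad D=\sum_{i\ge1}\pm\,\varpi\tilde X(K\tilde X)^{i-1}\iota,$$

which equals $\varpi$ modulo the parameters.

The $i$-th term of $D$ is $\pm m_{i+1}([X],\dots,[X],-)$. Indeed, every planar tree other than the right comb has a vertex contributing $\tilde X^2=0$. By (3.5), only the terms $i=1$ and $i=N$ survive.

Put $\gamma=\tilde\varpi(e^{-Y}\beta)=\sum_i\gamma_i$, with $\gamma_i\in H\otimes U_i$. Then $\gamma_0=[b]$ and $D\gamma=\pm[v]$. The $U_N$-component of this equation is

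$$\pm[X]\gamma_{N-1}\pm m_k([X],\dots,[X],[b])=\pm[v].\qquad∎$$

### 4.2. Nonvanishing of the pairing

We now choose $I$. Take the complete binary tree with internal vertices on levels $1,\dots,2N$, and attach an extra leaf $0$ to the vertex of level $1$. Call one of the other $4^N$ leaves $\infty$, and let $I$ consist of the rest. Root the tree at $\infty$, put $R=\mathsf{Arn}(I\sqcup\{0\})$, and let $R\to T$ be the map (2.2).

Let $\xi_j\in T$ be the product of the $t_u$ over all vertices of levels $2j-1$ and $2j$. Then

$$\textstyle\int\xi_1\cdots\xi_N=\pm1.\tag{4.2}$$

**Lemma 4.3.** *Each $\xi_j$ belongs to all of the following ideals of $T$:*

$$J_a=(\omega_{0h}-\omega_{ah}:h\in I\setminus\{a\})\quad(a\in I),\qquad J_\infty=(\omega_{0h}-\omega_{0h'}:h,h'\in I).$$

*Proof.* Let $a\in I$, and let $u\ne0\wedge a$ be an internal vertex on the path from $0$ to $a$. The third branch at $u$ does not contain the root. For a leaf $h$ of this branch we have $\{0\wedge h,\ a\wedge h\}=\{u,\ 0\wedge a\}$. Hence $t_u\equiv\pm t_{0\wedge a}$ modulo $J_a$. Similarly, every internal vertex on the path from $0$ to $\infty$ has the form $0\wedge h$.

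So for every $a\in I\sqcup\{\infty\}$, the generators along the path from $0$ to $a$ agree up to sign modulo $J_a$. As they square to zero, the product of any two of them lies in $J_a$. The path meets both levels $2j-1$ and $2j$, so $\xi_j\in J_a$. ∎

Let $U'\subset G\otimes U$ be the subalgebra generated by $w_{j,h}=u_{j,h}a_{j,h}$, graded by length. Let $W_j$ be the span of the $w_{j,h}$ for $h\in I$. Define

$$E_j=R\oplus\bigoplus_{h\in I}R\,\omega_{hj},\qquad X_j'=\rho[X_j]=\sum_{h\in I}w_{j,h}(\omega_{hj}-\omega_{h0})\in E_j\otimes W_j.$$

By (2.1), $E_j$ is a subalgebra of $\mathsf{Arn}(I\sqcup\{0,j\})$, and $\omega_{0j}(\omega_{hj}-\omega_{h0})=\omega_{0h}\omega_{hj}$. Thus $X_j'\omega_{0j}$ also lies in $E_j\otimes W_j$. The next lemma is the heart of the argument.

**Lemma 4.4.** *There is a homogeneous $R$-linear map $\alpha_j:E_j\otimes W_j\to T$ that vanishes on $R\otimes W_j$ and on $E_jX_j'$, and satisfies $\alpha_j(X_j'\omega_{0j})=\xi_j$.*

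*Proof.* Put $Q=T\otimes_R\big((E_j\otimes W_j)/(R\otimes W_j+E_jX_j')\big)$. We show that a homogeneous $\theta_0\in T$ annihilating the class of $X_j'\omega_{0j}$ in $Q$ also annihilates $\xi_j$. The required map is then well defined on the submodule generated by this class, and it extends to $Q$ because $T$ is self-injective.

Write $f_a=\omega_{aj}$ for $a\in I\sqcup\{0\}$. The algebra $T\otimes_R\mathsf{Arn}(I\sqcup\{0,j\})$ is a free $T$-module on $1$ and the $f_a$. The assumption on $\theta_0$ provides elements $\kappa,\theta_a\in T$, $a\in I$, such that

$$e=\kappa+\sum_{a\in I\sqcup\{0\}}\theta_af_a\qquad\text{satisfies}\qquad e\,(f_h-\omega_{h0})\in T\cdot1\quad\text{for all }h\in I.$$

We have $f_af_h=\omega_{ah}(f_h-f_a)$ and $f_a\omega_{h0}=-\omega_{0h}f_a$. Therefore

$$e\,(f_h-\omega_{h0})=-\kappa\,\omega_{h0}+\sum_{a\ne h}\theta_a(\omega_{0h}-\omega_{ah})f_a+\Big(\kappa+\theta_h\omega_{0h}+\sum_{a\ne h}\theta_a\omega_{ah}\Big)f_h,$$

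where $a$ runs over $I\sqcup\{0\}$.

The coefficients of $f_a$ for $a\ne h$ vanish, which gives $\theta_aJ_a=0$ for every $a\in I$. Using this, the coefficient of $f_h$ becomes $\kappa+\sigma\omega_{0h}$, where $\sigma=\theta_0+\sum_{a\in I}\theta_a$. It vanishes for every $h$, so $\sigma J_\infty=0$. By Lemma 4.3, $\xi_j$ is annihilated by $\sigma$ and by all $\theta_a$ with $a\in I$. Hence it is annihilated by $\theta_0$. ∎

**Proposition 4.5.** *There is a linear functional $c:H\otimes U_N\to\mathbb C$ with the following properties.*

1. *It vanishes on $[X]\cdot(H\otimes U_{N-1})$ and on $[b]\cdot(H\otimes U_N)$.*
2. *$c[v]\ne0$.*
3. *If $c$ is nonzero on $H_S\cdot u_{1,h_1}\cdots u_{N,h_N}$, then $S$ contains $\{1,\dots,N\}$ and all the sets $S_{j,h_j}$, and $|S|\le k^2+k-2$.*

*Proof.* By (A2) we have $\mathsf{Arn}_\Gamma=E_1\otimes_R\cdots\otimes_RE_N$. Hence

$$\mathsf{Arn}_\Gamma\otimes U'_N=(E_1\otimes W_1)\otimes_R\cdots\otimes_R(E_N\otimes W_N).$$

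On this space define $\lambda$ by applying $\alpha_1\otimes\cdots\otimes\alpha_N$, multiplying in $T$, and applying $\int$. It vanishes on $X_j'\cdot(\mathsf{Arn}_\Gamma\otimes U'_{N-1})$ for every $j$.

Let $\mathrm{pr}:G\otimes U\to U'$ kill all monomials that are not monomials in the $w_{j,h}$. This projection is $U'$-linear. The class $[v]$ has bidegree $(r,p)=(k^2-1,\ N(k-2))$. Put $c=\lambda\circ\mathrm{pr}\circ\rho$ in this bidegree, and $c=0$ in all others.

Both subspaces in (1) are bihomogeneous. So (1) follows from $\rho[X]=\sum_j X_j'$ and $\rho[b]=0$. The construction of $\rho$ gives $\rho[v]=\prod_jX_j'\omega_{0j}$, so (2) follows from (4.2).

It remains to check (3). If $S$ misses a point of $S_{j,h_j}$, then no monomial in $\rho(H_S)$ contains $a_{j,h_j}$, and $\mathrm{pr}$ gives zero. If $j\notin S$, then the $j$-th tensor factor lies in $R\otimes W_j$, and $\alpha_j$ gives zero. Finally, by Lemma 3.4 a class with $p=N(k-2)$ has at most $N$ connected components. So $|S|\le r+N=k^2+k-2$. ∎

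### 4.3. Reducing the number of points

The set $V$ is very large, but each term of our obstruction involves few of its points. We exploit this as in the stabilization of coinvariants of FI-modules [CEF].

For a finite set $V'$ put $\mathcal C_j(V')=H(V')^{\otimes j}\otimes H(V')^*$. This is the dual of the space of Hochschild $j$-cochains, and it carries the transposed differential $\delta^*$. It is graded by *total support*, the union of the supports of all $j+1$ factors.

An injection $\varphi:V'\to V''$ induces a map $\varphi_*:\mathcal C_j(V')\to\mathcal C_j(V'')$, where functionals are extended by zero. It commutes with $\delta^*$, because the inclusion and the retraction of §3.2 are both algebra maps. It preserves the value of a chain on $m_k$, because $m_k$ commutes with injections.

*Proof of Theorem 1.1(2).* Define $z\in\mathcal C_k(V)$ by

$$z(\phi)=c\big(\phi([X],\dots,[X],[b])\big),\qquad \phi:H^{\otimes k}\to H,$$

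where $\phi$ is extended $U$-multilinearly. Since $[X]^2=[X][b]=0$, every $(k-1)$-cochain $f$ satisfies

$$\delta f([X],\dots,[X],[b])=\pm[X]\,f([X],\dots,[X],[b])\pm f([X],\dots,[X])\,[b].$$

By Proposition 4.5(1), $\delta^*z=0$. By Propositions 4.1 and 4.5, $z(m_k)=\pm c[v]\ne0$.

Consider the terms of $z$ belonging to a monomial $u_{1,h_1}\cdots u_{N,h_N}$. Their first $k$ factors are supported in $L\cup\bigcup_jS_{j,h_j}$. By Proposition 4.5(3), the support $S$ of the last factor contains all these points except possibly $0$. So every homogeneous component of $z$ has total support of size at most $k^2+k-1$.

Let $n\ge k^2+k-1$. Suppose that a chain $x$ has total support contained in a set $S$ with $|S|\le n$. Let $\operatorname{av}(x)$ be the mean of $\varphi_*x$ over all injections $\varphi:S\to\{1,\dots,n\}$. This does not depend on the choice of $S$, since a uniformly distributed injection restricts to a uniformly distributed one. So $\operatorname{av}$ extends linearly to the span of all such chains. It commutes with $\delta^*$ and preserves the value on $m_k$.

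Thus $\operatorname{av}(z)$ is a cycle in $\mathcal C_k(\{1,\dots,n\})$ that does not vanish on $m_k$. Hence $m_k$ is not a Hochschild coboundary for $A^k(n)$. By (3.5) and Lemma 2.3, $A^k(n)$ is not formal. By Theorem 3.3, neither is $M^k_d(n)$. ∎

## A. Computations with graphs

### A.1. Proof of Theorem 3.3

**Step 1: deletion and contraction.** We prove by induction on the number of edges of $\Gamma$ that the cohomology of $A(P_\Gamma)$ is spanned by $\omega$-monomials in the edges of $\Gamma$. The case without edges is Lemma 3.1. For an edge $e$ there is an exact sequence

$$0\to A(P_{\Gamma/e})\xrightarrow{\ \eta_e\ }A(P_{\Gamma\setminus e})\to A(P_\Gamma)\to0.$$

For a monomial $y$ in the edges of $\Gamma\setminus e$, the connecting map sends $\omega_ey$ to the image of $y$ in $\mathsf{Arn}_{\Gamma/e}$. By induction it is surjective, and the classes $y$ and $\omega_ey$ span the cohomology of $A(P_\Gamma)$. There are no coboundaries with $p=0$. This proves part 1.

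The same induction applies to the Gysin sequence of the closed submanifold $M(P_{\Gamma/e})\subset M(P_{\Gamma\setminus e})$, whose complement is $M(P_\Gamma)$. It shows that $H^\bullet(M(P_\Gamma))$ is generated by the $\omega_e$, and that adding an edge is injective on cohomology. Hence $H^\bullet(M(P_\Gamma))=\mathsf{Arn}_\Gamma$, naturally in $\Gamma$.

**Step 2: the spaces $M(P_\Gamma)$ are formal, naturally in $\Gamma$.** We obtain weights from a factor $\mathbb C$ of $\mathbb R^d$, an idea used for the little discs operad in [BH]. We then use the principle that purity implies formality [CH].

We use the Thom–Whitney totalization $\mathrm{TW}$ [Na]. It assigns to a Čech diagram of cdgas a cdga whose underlying complex is naturally quasi-isomorphic to the total Čech complex.

Write points of $\mathbb R^d$ as $(z,w)\in\mathbb C\times\mathbb R^{d-2}$. Cut $(\mathbb R^{d-2})^V$ into faces by the hyperplanes on which two of the points share a given coordinate. For a face $F$, let $\mathrm{St}(F)$ be the open convex set defined by the strict inequalities between coordinates that hold on $F$. Let $\Gamma_F$ consist of the edges $ij$ of $\Gamma$ with $w_i=w_j$ on $F$. The open sets

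$$\{z\in\mathbb C^V:z_i\ne z_j\text{ for }ij\in\Gamma_F\}\times\mathrm{St}(F)$$

cover $M(P_\Gamma)$. The nerve of this cover is that of the sets $\mathrm{St}(F)$. It is therefore contractible and independent of $\Gamma$.

Each nonempty intersection is the product of a convex set and a complement of complex hyperplanes. By Brieskorn's theorem [Br], the algebra generated by the corresponding forms $d\log(z_i-z_j)$ maps isomorphically onto its cohomology. Applying $\mathrm{TW}$ to these algebras gives a model $B_\Gamma$ of $M(P_\Gamma)$, natural in $\Gamma$. It has a weight grading by the number of logarithmic factors.

The part of weight $0$ computes the cohomology of the nerve. When $\Gamma$ is a single edge $e$, only the weights $0$ and $1$ occur, so $\omega_e$ has weight $1$. By naturality and Step 1, the cohomology of $B_\Gamma$ in weight $r$ is concentrated in degree $r(d-1)$, for every $\Gamma$.

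Let $\tau B_\Gamma\subset B_\Gamma$ consist, in weight $r$, of all elements of degree less than $r(d-1)$ and the cocycles of degree $r(d-1)$. This is a sub-cdga, and we obtain natural quasi-isomorphisms

$$B_\Gamma\leftarrow\tau B_\Gamma\to\mathsf{Arn}_\Gamma\to A(P_\Gamma).$$

**Step 3: gluing.** The set $P_{\le\pi}$ of refinements of $\pi$ equals $P_\Gamma$ for the complete multipartite graph with parts $\pi$. The open sets $M(P_{\le\pi})$, $\pi\in P$, cover $M(P)$. Their intersections have the same form. By Step 2, the de Rham algebra of $M(P)$ is quasi-isomorphic to the totalization of the corresponding Čech diagram of the algebras $A(P_{\le\pi})$.

The algebra $A(P)$ maps to this totalization. In the Čech direction, the summand of a partition $\sigma\in P$ contributes the cochain complex of the full simplex on $\{\pi\in P:\pi\ge\sigma\}$. Partitions outside $P$ do not occur. So the augmented Čech complex is exact, and the map is a quasi-isomorphism. ∎

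### A.2. Proof of Lemma 3.4

As in the appendix of [Kh], we filter so that the differential becomes a bar differential along a path.

Let the vertices be $1,\dots,s$. By (A3), the connected complex has a basis indexed by ordered set partitions $(B_0,\dots,B_l)$ with $1\in B_0$ and all $|B_i|<k$. Write each block in increasing order and concatenate, obtaining a word $\sigma$ that starts with $1$. The basis monomial is the path along $\sigma$, with $\eta$-edges inside blocks and $\omega$-edges between consecutive blocks.

The differential merges consecutive blocks. Merging at an ascent of $\sigma$ leaves the word unchanged. Merging at a descent lowers its number of inversions. So we filter by the number of inversions.

The associated graded complex is a direct sum over words. The summand of a word is the tensor product, over its maximal increasing runs, of complexes $C_\ell$, where $\ell$ is the length of the run. The complex $C_\ell$ is spanned by the compositions of $\ell$ into parts smaller than $k$, and its differential merges adjacent parts. Up to a shift and the signs of basis vectors, it is the part of weight $\ell$ of the reduced bar complex of $\mathbb C[x]/(x^k)$.

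The minimal resolution of $\mathbb C$ over this algebra is periodic, with differentials $x$ and $x^{k-1}$. Hence $\mathrm{Tor}_{2t}$ lies in weight $kt$, and $\mathrm{Tor}_{2t+1}$ lies in weight $kt+1$. Since $p$ equals $\ell$ minus the number of parts, in both cases $p=(k-2)t$.

The first run has length at least $2$, because $\sigma$ starts with $1$. For a word that contributes to cohomology, this run therefore has $t\ge1$ and length at least $k$. Both assertions follow. ∎
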